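\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Cusp forms of nearby ranks sharing Hecke eigenvalues}
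\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pairs of cusp forms on $\GL_n$ and $\GL_m$ such that the Hecke
eigenvalues of the first occur among those of the second, and the parallel
problem for irreducible representations of an arbitrary group. We prove that if
$m-n$ is positive and less than a fixed small power of $n$, then every such pair
of representations is built by tensor product and induction from $\GL_2$, over
$\C$ or over a finite field. In particular $m-n$ is even. The range is optimal
up to the value of the exponent. The result applies to all cusp forms over
function fields, and to regular polarizable ones over CM and totally real fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a global field. A cuspidal automorphic representation $\pi$ of
$\GL_n(\A_F)$ has at each unramified place $v$ a multiset $H(\pi_v)$ of $n$ Hecke
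eigenvalues. By strong multiplicity one, cf. \cite{JS}, the equality
$H(\pi_{1,v})=H(\pi_{2,v})$ for almost all $v$ forces $\pi_1=\pi_2$. Prasad and
Raghunathan \cite{PR} asked what survives when equality is weakened to inclusion.
The following definition and question are theirs.

\medskip
\noindent{\bf Definition:} We call $\pi_1$ {\bf immersed} in $\pi_2$, and write
$\pi_1\preceq\pi_2$, if $H(\pi_{1,v})$ is a submultiset of $H(\pi_{2,v})$ for
almost all $v$. For finite dimensional representations $V,W$ of a group, we write
$V\preceq W$ if the characteristic polynomial of every element on $V$ divides its
characteristic polynomial on $W$.

\medskip
\noindent{\bf Question:} Which immersions exist between cusp forms, or between
irreducible representations of a group?
\medskip

We call $\dim W-\dim V$ the \emph{gap}. Two families in \cite{PR} have fixed gap
and unbounded dimension. For $\sigma$ of dimension two,
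\[ \Sym^a\sigma\otimes(\det\sigma)^j\preceq\Sym^{a+2j}\sigma. \]
For $\GL_2(\F_q)$, a cuspidal representation, of dimension $q-1$, is immersed in
any principal series, of dimension $q+1$, with the same central character. More
examples follow, since immersion is preserved by tensoring with a representation
and, by Mackey's formula, by induction.

It is shown in \cite{PR} that gap one does not occur. For gap two, that paper
treats cusp forms with $n\le2$ (and $n=3$, assuming cases of functoriality), and
algebraic groups with non-abelian reductive identity component. Immersions
between Tate modules of abelian varieties were determined by Khare and Larsen
\cite{KL}, and immersions of abelian Galois representations were studied by
B\"ockle and Hui \cite{BH}. We know of no earlier structure theorem for any gap
larger than two.

Our main theorem says that $\GL_2$ accounts for all immersions, for all groups,
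until the gap reaches a power of the dimension.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $V\preceq W$
be irreducible complex representations of a group $G$, of dimensions $n$ and
$m=n+k$, where $k\ge1$ and $n>k^C$. Then $k$ is even, and there are a subgroup
$H$ of finite index and irreducible projective representations $U,V_0,W_0$ of $H$
such that
\begin{equation}\label{shape}
 V=\Ind_H^G(U\otimes V_0),\qquad W=\Ind_H^G(U\otimes W_0),
\end{equation}
and one of the following holds.
\begin{enumerate}
\item[(a)] $V_0=\Sym^a\sigma\otimes(\det\sigma)^j$ and $W_0=\Sym^{a+2j}\sigma$,
where $\sigma:H\to\PGL_2(\C)$ has Zariski dense image.
\item[(b)] The number $q=(m+n)/(m-n)$ is a prime power, and the projective image
of $H$ on $V_0\oplus W_0$ lies between $\mathrm{PSL}_2(\F_q)$ and
$\mathrm{P}\Gamma\mathrm{L}_2(\F_q)$. As representations of $\SL_2(\F_q)$, the
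spaces $V_0$ and $W_0$ are restrictions of a cuspidal and of a principal series
representation of $\GL_2(\F_q)$, of dimensions $q-1$ and $q+1$.
\end{enumerate}
\end{thm}

In \eqref{shape} it is understood that $V_0$ and $W_0$ have the same multiplier,
inverse to that of $U$.

\begin{cor}\label{cor}
Let $m>n>(m-n)^C$. An immersion between irreducible representations of dimensions
$n$ and $m$ exists for some group if and only if $m-n$ is even. It exists for
some finite group if and only if, in addition, $(m+n)/(m-n)$ is a prime power.
\end{cor}

Here are the consequences for cusp forms. We write $I_E^F$ for automorphic
induction and $\omega_\pi$ for the central character of $\pi$.

\begin{thm}\label{ff}
Let $F$ be a function field, and let $\pi_1\preceq\pi_2$ be cuspidal on
$\GL_n(\A_F)$ and $\GL_{n+k}(\A_F)$, with $k\ge1$ and $n>k^C$. Then $k$ is even,
and there are a finite separable extension $E/F$ and cuspidal representations
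$\tau,\rho_1,\rho_2$ of general linear groups over $E$ with
\[ \pi_1=I_E^F(\tau\boxtimes\rho_1),\qquad \pi_2=I_E^F(\tau\boxtimes\rho_2). \]
Either $\rho_1=\omega_\pi^j\otimes\Sym^a\pi$ and $\rho_2=\Sym^{a+2j}\pi$ for a
cusp form $\pi$ on $\GL_2(\A_E)$, or $\rho_1,\rho_2$ correspond to Artin
representations as in Theorem \ref{main}(b).
\end{thm}

\begin{thm}\label{nf}
Let $F$ be a CM or totally real field, and let $\pi_1\preceq\pi_2$ be cuspidal on
$\GL_n(\A_F)$ and $\GL_{n+k}(\A_F)$, with $k\ge1$ and $n>k^C$. Assume that
$\pi_1|\det|^{(n-1)/2}$ and $\pi_2|\det|^{(n+k-1)/2}$ are regular algebraic and
polarizable. Then $k$ is even, and for a set of primes $\ell$ of positive density
the $\ell$-adic representations of $\pi_1,\pi_2$ have the form \eqref{shape},
with $V_0,W_0$ as in Theorem \ref{main}(a).
\end{thm}

\begin{remark}\label{sharp}
A hypothesis of the form $n>k^C$ cannot be avoided. The immersion
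$\Lambda^2\C^k\preceq\Sym^2\C^k$ for $\GL_k(\C)$ has gap $k$, which may be odd,
and $n=k(k-1)/2$. So $C\ge2$. We have not computed an admissible value of $C$.
\end{remark}

\begin{remark}
The last remark of \cite{PR} asks about immersions of fixed gap $k$ for connected
simple groups. Theorem \ref{main} shows that, over all such groups of rank at
least two taken together, there are only finitely many, and that they satisfy
$n\le k^C$.
\end{remark}

\begin{remark}
Conversely, \eqref{shape} is an immersion whenever $(V_0,W_0)$ is pulled back
from one of the two basic families. When field automorphisms occur in (b), we
assert only that the stated form is necessary. Over number fields, we say nothing
about cusp forms which are not known to have Galois representations.
\end{remark}

The proof rests on the fact that the virtual character $\chi_W-\chi_V$ has only
two constituents and is bounded by $k$. In section \ref{prelim} this reduces the
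problem to almost simple groups. Section \ref{results} deduces the theorems from
a statement about such groups, which is proved in sections \ref{alt}, \ref{lie}
and \ref{conn} using the classification of finite simple groups. These three
sections can be read independently of each other.

\section{Preliminaries}\label{prelim}

Fix an integer $k\ge2$. All implied constants are absolute. Call a virtual
character of a compact group \emph{bounded} if its absolute value is at most $k$
everywhere. The orthogonality relations give the following principle, similar to
one used in density refinements of strong multiplicity one, cf. \cite{Ra}.

\medskip
\noindent$(*)$ \emph{On any closed subgroup, the squares of the multiplicities of
a bounded virtual character add up to at most $k^2$.}

\begin{lemma}\label{dich}
Let $V,W$ be irreducible representations of a compact Lie group, of different
dimensions, with $\chi_W-\chi_V$ bounded. For a closed normal subgroup $N$,
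either
\begin{enumerate}
\item[(i)] $V|_N$ and $W|_N$ have the same constituents, of dimension at most
$k$; or
\item[(ii)] they have no common constituent, and
$\dim\End_NV+\dim\End_NW\le k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Clifford's theorem, the constituents of each restriction form one orbit. If
the two orbits coincide, the common dimension divides $\dim W-\dim V$. If not,
apply $(*)$.
\end{proof}

Let $K$ be a closed normal subgroup of a compact Lie group $H$, and $X$ an
irreducible representation of $K$ whose class is fixed by $H$. Extend $X$ to a
projective unitary representation of $H$. The $X$-isotypic part of a
representation $V$ of $H$ is then $X\otimes V_X$, where
$V_X=\mathrm{Hom}_K(X,V)$.

\begin{lemma}\label{mult}
If $\chi_W-\chi_V$ is bounded, then so is $\chi_{W_X}-\chi_{V_X}$.
\end{lemma}

\begin{proof}
We have $\chi_{V_X}(h)=\int_K\chi_V(hx)\,\overline{\tr(X(h)X(x))}\,dx$, and
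similarly for $W$. Schur orthogonality gives $\int_K|\tr(X(h)X(x))|^2dx=1$. Now
use the Cauchy--Schwarz inequality.
\end{proof}

From now on $G$ is a compact Lie group acting faithfully on $V\oplus W$, where
$V\preceq W$ are irreducible of dimensions $n$ and $m=n+k$, and $n>k^6$. Each
value of $\theta=\chi_W-\chi_V$ is a sum of $k$ eigenvalues, so $\theta$ is
bounded.

A \emph{presentation} is a decomposition \eqref{shape} with $H$ open and
$U,V_0,W_0$ unitary. Given one, put
\[ \theta_0=\chi_{W_0}-\chi_{V_0},\qquad n_0=\dim V_0,\qquad k_0=\theta_0(1). \]
Then $k=[G:H]\,(\dim U)\,k_0$ and $n_0\ge n/k$. Let $Z$ be the circle of scalars
on $V_0\oplus W_0$, let $\Gamma$ be the group generated by $Z$ and the operators
of $H$, and put $\bar\Gamma=\Gamma/Z$. By transitivity of induction, a
presentation of the pair $(V_0,W_0)$ for $\Gamma$ yields a new presentation of
$(V,W)$.

\begin{prop}\label{red}
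There is a presentation in which $\theta_0$ is bounded and
$\bar S\subset\bar\Gamma\subset\Aut(\bar S)$, where $\bar S$ is a non-abelian
finite simple group or a connected simple group of adjoint type. Moreover $V_0$
and $W_0$ have no common constituent on the universal cover $S$ of $\bar S$.
\end{prop}

\begin{proof}
Among the presentations with $\theta_0$ bounded, choose one with $n_0$ minimal.
Let $N$ be a closed normal subgroup of $\Gamma$ in case (i) of Lemma \ref{dich}.
Let $X$ be a constituent of $V_0|_N$ and $H'$ its stabilizer. Then $V_0$ and
$W_0$ are induced from their $X$-isotypic parts. By Lemma \ref{mult} and
minimality, $H'=\Gamma$ and $\dim X=1$, that is, $N\subset Z$. Hence every closed
normal subgroup not contained in $Z$ is in case (ii), and all its constituents in
$V_0\oplus W_0$ have dimension at least $n_0/k^2>k^3$.

Suppose $N\supset Z$ is closed and normal with $N/Z$ abelian. The centre of $N$
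is $Z$, by what was just proved. So any $x\in N\setminus Z$ is conjugate to $zx$
for some $z\ne1$ in $Z$, and both characters vanish at $x$. They are therefore
proportional on $N$, whence $N=Z$.

Thus $\bar\Gamma$ has no nontrivial abelian normal subgroup. It has a normal
subgroup $\bar S^t$, with $\bar S$ as in the statement, whose factors it permutes
transitively. The inclusion lifts to a homomorphism $S^t\to\Gamma$, whose image
$E$ is normal and in case (ii). As $E$ is perfect, the preimage in $\Gamma$ of
the centralizer of $\bar S^t$ commutes with $E$. Since $\dim\End_EV_0\le k^2$,
its constituents in $V_0$ have dimension at most $k$, so it equals $Z$. It
remains to prove that $t=1$.

Let $Y\otimes X$ be a constituent of $V_0$ for $S^i\times S^{t-i}$, with the
factors in any order, and suppose $\dim Y>k$. Then $X$ occurs more than $k$ times
in $V_0$, so by $(*)$ it occurs in $W_0$. Hence $\dim X$ divides the dimension of
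every constituent of $V_0|_E$ and of $W_0|_E$. So it divides $k_0$, and
$\dim X\le k$. The same holds with $V_0$ and $W_0$ interchanged.

It follows that each constituent $Y_1\otimes\dots\otimes Y_t$ of $V_0\oplus W_0$
has exactly one factor of dimension greater than $k$. It clearly cannot have two.
If it had none, some partial product would have dimension in $(k,k^2]$, and the
complementary product would have dimension greater than $k$.

Let $V_0^{(1)}$ and $W_0^{(1)}$ be the sums of the constituents whose large
factor is the first. They are representations of the stabilizer of the first
factor, which has index $t$, and they induce $V_0$ and $W_0$. Take a constituent
$Y_1\otimes X$ of $V_0^{(1)}$. Then $X$ occurs in $W_0$, and the $X$-isotypic
parts of $V_0,W_0$ lie in $V_0^{(1)},W_0^{(1)}$. By Clifford theory and Lemma
\ref{mult}, these parts give a presentation with bounded difference, on a
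subgroup of index at least $t$. By minimality $t=1$.
\end{proof}

We fix such a presentation. The restriction $V_0|_S$ is a sum of $\beta$
conjugates under $\Aut(S)$ of an irreducible representation $V_1$, of dimension
$n_1$. Likewise $W_0|_S$ is a sum of $\alpha$ conjugates of $W_1$, of dimension
$m_1$. The centre of $S$ acts on all of them by the same character. We have
\begin{equation}\label{num}
 \alpha m_1-\beta n_1=k_0,\qquad \alpha,\beta\le k^2,\qquad
 n/k^3\le n_1,m_1\le 2n.
\end{equation}
In particular $\gcd(n_1,m_1)\le k$ and $n_1\ne m_1$. The normalized characters
$\varphi=\chi_{V_0}/n_0$ and $\varphi'=\chi_{W_0}/(n_0+k_0)$ satisfy
\begin{equation}\label{close}
 \varphi'-\varphi=\frac{\theta_0-k_0\varphi}{n_0+k_0},\qquad
 |\varphi'-\varphi|\le \frac{2k^2}{n}.
\end{equation}

\begin{lemma}\label{int}
If $S$ is finite and the conjugacy class $g^S$ has fewer than $n/(2k^6)$
elements, then $\theta_0(g)=k_0\varphi(g)$.
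\end{lemma}

\begin{proof}
By the integrality of central characters,
$\alpha\beta\,|g^S|\,(\varphi'-\varphi)(g)$ is an algebraic integer. Its Galois
conjugates are obtained by replacing $g$ by generators of $\langle g\rangle$. By
\eqref{close} they all have absolute value less than $1$, so it is zero.
\end{proof}

\section{The results}\label{results}

\begin{prop}\label{core}
Suppose $n>k^C$, with $C$ a sufficiently large absolute constant. Then either
$S=\SU(2)$, or $S=\SL_2(\F_q)$ with $k_0$ even and
\[ n_0=\tfrac{k_0}{2}(q-1),\qquad n_1\in\{q-1,\tfrac{q-1}2\},\qquad
   m_1\in\{q+1,\tfrac{q+1}2\}. \]
\end{prop}

\begin{proof}
Since $n_1\ge n/k^3$, we can exclude any finite list of finite groups $\bar S$ by
increasing $C$; this will be done without further comment. So $\bar S$ is
alternating, of Lie type, or connected. These cases are Propositions \ref{palt},
\ref{plie} and \ref{pconn} below.
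\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $k=1$ then $W\cong V\oplus(\det W/\det V)$, as observed in \cite{PR}, which is
impossible. So $k\ge2$.

The Zariski closure of the image of $G$ in $\GL(V)\times\GL(W)$ is reductive. The
relation $V\preceq W$ holds on it, because divisibility of monic polynomials is a
closed condition. A maximal compact subgroup is Zariski dense, and a presentation
for it extends to the complexification and then pulls back to $G$. So we may
assume that we are in the setting of section \ref{prelim}.

If $S=\SU(2)$, then $\bar\Gamma=\mathrm{SO}(3)$. So $V_0$ and $W_0$ are
irreducible on $S$ with the same central character, and we are in case (a).

Let $S=\SL_2(\F_q)$, and let $\Gamma_1$ be the preimage in $\Gamma$ of
$\bar\Gamma\cap\PGL_2(\F_q)$. As $\Gamma/\Gamma_1$ is cyclic, $V_0$ and $W_0$ are
multiplicity free on $\Gamma_1$. Their constituents have dimension $q\mp1$ or
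$(q\mp1)/2$, so in each case there are $k_0/2$ or $k_0$ of them. The unique
subgroup $\Gamma'\supset\Gamma_1$ of index $k_0/2$ therefore contains the
stabilizers of all these constituents. Hence $V_0$ and $W_0$ are induced from
representations of $\Gamma'$ of dimensions $q-1$ and $q+1$. On $S$, each of these
is irreducible or is the sum of the two distinct representations of half that
dimension. The resulting presentation is of type (b), and $m=\frac k2(q+1)$,
$n=\frac k2(q-1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The conditions are necessary by the theorem. For sufficiency use symmetric
powers, respectively the pair for $\GL_2(\F_q)$ tensored with an irreducible
representation of dimension $(m-n)/2$ of another finite group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ff}]
Fix $\bar\Q_\ell\cong\C$, with $\ell$ different from the characteristic. After a
common twist, $\pi_2$ has central character of finite order. By Lafforgue's
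theorem \cite{La} it corresponds to an irreducible $\ell$-adic Galois
representation $W$. The Hecke eigenvalues of $\pi_1$ are then $\ell$-adic units,
so $\pi_1$ also corresponds to an irreducible Galois representation $V$.
Chebotarev's theorem gives $V\preceq W$.

The data in Theorem \ref{main} were constructed on the Zariski closure. So $H$ is
the Galois group of a finite extension $E$, and $U,V_0,W_0$ are continuous and
unramified almost everywhere. By Tate's theorem $H^2(H,\Q/\mathbb{Z})=0$, cf.
\cite[\S6]{Se}, we can lift $\sigma$ in case (a), and $V_0\oplus W_0$ in case
(b), to a true representation with determinant of finite order. Then $U$ is a
true representation too. Now apply Lafforgue's theorem over $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nf}]
By \cite[Theorem 1.7]{PT}, for each $i$ there are a CM field $M_i$ and a set of
primes $\ell$ of density one, such that the $\ell$-adic representations of
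$\pi_i$ are irreducible whenever $\ell$ is in this set and all primes of $M_i$
above $\ell$ are fixed by complex conjugation. These conditions hold for both $i$
on a set of positive density: take $\ell$ whose Frobenius in the Galois closure
of $M_1M_2$ is complex conjugation. Theorem \ref{main} applies as before. In case
(b), the restriction of $W$ to an open subgroup would contain $q+1$ copies of one
representation. This is impossible, since its Hodge--Tate weights are distinct.
\end{proof}

\section{Alternating groups}\label{alt}

\begin{prop}\label{palt}
If $\bar S=\Alt_N$, then $n\le k^{O(1)}$.
\end{prop}

\begin{proof}
We may take $N$ large, so that $S$ is the double cover of $\Alt_N$.

\medskip
\noindent{\bf The centre acts trivially.}
We first show that $j=\lfloor N/5\rfloor$ is at most $k^2$. Suppose not. Let $B$
be a Sylow subgroup of $\Alt_5$. It is abelian, and its normalizer fixes none of
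its nontrivial characters. So a character of $B^j\subset\Alt_N$ with $i\ge1$
nontrivial components has at least $2^i\binom ji\ge j$ conjugates under the
normalizer of $B^j$. By $(*)$, $\theta_0$ is constant on $B^j$. Thus
$\theta_0=k_0$ on all $3$-cycles and on all products of two $3$-cycles.

Let $g$ be a $3$-cycle and $y=\chi_{V_0}(g)$. An irreducible character of
$\Gamma$ satisfies $\int_\Gamma\chi(gxgx^{-1})\,dx=\chi(g)^2/\chi(1)$. Hence
\[ \frac{(y+k_0)^2}{n_0+k_0}-\frac{y^2}{n_0}=k_0, \]
which simplifies to $(y-n_0)^2=0$. So $g$ acts trivially on $V_0$, a
contradiction. Therefore $N=O(k^2)$.

Let $V_1$ and $W_1$ occur in the Specht modules of the partitions $\lambda$ and
$\mu$. Let $d$ be the larger of the lengths of their main diagonals. The sum
$P_j$ of the $j$-th powers of the Jucys--Murphy elements is a sum of at most
$N^{j+1}$ permutations of sign $(-1)^j$. It acts on the Specht module of
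$\lambda$ by the integer $p_j(\lambda)=\sum c^j$, where $c$ runs over the
contents of the boxes.

Suppose $n>2k^2N^{4d+2}$. Evaluating \eqref{close} on $P_iP_j$ gives
$p_i(\lambda)p_j(\lambda)=p_i(\mu)p_j(\mu)$ for all $0\le i,j\le2d$ of equal
parity. After transposing $\mu$ if necessary, $p_j(\lambda)=p_j(\mu)$ for
$j\le2d$. In Frobenius coordinates $\lambda=(a_i\,|\,b_i)$, we have the classical
identity
\[ R_\lambda(z):=\prod_c\frac{z-c+1}{z-c}=\prod_i\frac{z+b_i+1}{z-a_i}. \]
The first product shows that $R_\lambda-R_\mu=O(z^{-2d-2})$ at infinity. The
second shows that the denominator of this difference has degree at most $2d$. So
$R_\lambda=R_\mu$ and $\lambda=\mu$, contradicting $n_1\ne m_1$. Hence
\begin{equation}\label{durfee}
 n\le2k^2N^{4d+2}.
\end{equation}

On the other hand, a Specht module with diagonal of length $d\ge2$ has dimension
at least $N^{d^2/10}$. If $d\ge N^{1/4}$, the $d\times d$ square already has at
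least $(d/2e)^{d^2}$ standard tableaux, by the hook formula. If $d<N^{1/4}$, we
may assume that the first row has length $l\ge N/2d$. The subdiagram
$(l,d^{d-1})$ then has at least
\[ \binom{l-d+d(d-1)}{d(d-1)}\ge(l/d^2)^{d(d-1)} \]
standard tableaux. Both bounds suffice for large $N$. So $N^{d^2/10}\le4n$ if
$d\ge2$. With \eqref{durfee}, this shows that $d\le100$ or $N^d\le k^{O(1)}$. In
either case \eqref{durfee} gives $n\le k^{O(1)}$.

\medskip
\noindent{\bf The centre acts nontrivially.}
Now $V_1$ and $W_1$ occur in spin modules labelled by strict partitions $\lambda$
and $\mu$, which have at most $J=\lceil\sqrt{2N}\rceil$ parts. The dimension of
the spin module of a partition with $l$ parts is divisible by
$2^{\lfloor(N-l)/2\rfloor}$, cf. \cite{HH}. Since $\gcd(n_1,m_1)\le k$, we get
$N=O(\log k)$.

The sum of the $2j$-th powers of the spin Jucys--Murphy elements is a sum of at
most $N^{2j+1}$ elements of $S$. It acts on the module of $\lambda$ by the
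integer
\[ \sum_i\ \sum_{c=0}^{\lambda_i-1}\bigl(c(c+1)/2\bigr)^j, \]
cf. \cite{Sg}, \cite{BK}. The inner sum is an odd polynomial in $\lambda_i$ of
degree $2j+1$. If $n>2k^2N^{2J+1}$, then \eqref{close} shows that
$\sum\lambda_i^{2j+1}=\sum\mu_i^{2j+1}$ for $j\le J$. Arguing as above with
$\prod(z+\lambda_i)/(z-\lambda_i)$, we get $\lambda=\mu$, a contradiction. So
$n\le2k^2N^{2J+1}\le k^{O(1)}$.
\end{proof}

\section{Finite groups of Lie type}\label{lie}

Let $\bar S$ be of Lie type in characteristic $p$. We may assume that $S$ is the
group of fixed points of a Steinberg endomorphism of a simply connected simple
group of rank $r$. Let $q$ be the usual parameter, which is an odd power of
$\sqrt p$ for the Suzuki and Ree groups. Type $B_r$ is used only for $r\ge3$ and
$p$ odd. We need two general estimates, in which $c>0$ is absolute.

By Landazuri and Seitz \cite{LS}, a nontrivial representation of $S$ has
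dimension at least $q^{cr}$. The same bound follows for the index of a proper
subgroup, and so for the size of a noncentral class. By Larsen and Tiep
\cite[Theorem A]{LT}, every irreducible character satisfies
\begin{equation}\label{LT}
 |\chi(g)|\le\chi(1)^{1-c\log|g^S|/\log|S|}.
\end{equation}
The first lemma uses Howe's notion of the rank of a representation, cf.
\cite{GH}.

\begin{lemma}\label{small}
We have $n\le(kq^r)^{O(1)}$.
\end{lemma}

\begin{proof}
Since $n_1\le|S|\le q^{O(r^2)}$, we may assume that $r$ is large. Then $S$ is
classical, and has a Levi subgroup containing $\SL_{2l}(\F_q)$ with
$l=\lfloor r/4\rfloor$. Let $\mathcal A\cong M_l(\F_q)$ be the abelian unipotent
subgroup given by the upper right block. Let $j$ be the least integer with
$q^{jl}>4k$. It suffices to show that $n\le k^{O(1)}q^{O(jr)}$. This is clear if
$j\ge l$, so let $j<l$.

Let $\mathcal A_j\subset\mathcal A$ consist of the matrices supported on the
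first $j$ rows. Its elements $g$ satisfy $\rk(g-1)\le2j$ on the natural module,
so their classes have size $q^{O(jr)}$. By Lemma \ref{int} we may assume that
$\theta_0=k_0\varphi$ on $\mathcal A_j$. Then $\theta_0|_{\mathcal A_j}$ is a
true character of degree $k_0$ with the same constituents as
$V_0|_{\mathcal A_j}$. So there are at most $k$ such constituents.

Identify characters of $\mathcal A$ with matrices. If one of rank at least $j$
occurred in $V_0$, then conjugating by $\SL_l\times\SL_l$ we would find in $V_0$
every character of $\mathcal A_j$ of rank $j$. There are at least $q^{jl}/4>k$ of
these. So all characters of $\mathcal A$ in $V_0$ have rank less than $j$.

The average of a character of rank $i$ over the matrices $x\,{}^t\!y$, with
$x,y\in\F_q^l$, is $q^{-i}$. So the average of $\varphi$ is at least $q^{1-j}$,
of which the zero matrix contributes at most $2q^{-l}\le q^{-j}$. Hence
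$|\varphi(g)|\ge q^{-j}$ for some $g\ne1$ in $\mathcal A$. Now \eqref{LT} gives
$n_1\le q^{O(jr)}$.
\end{proof}

For the rest of this section let $n>k^C$. By Lemma \ref{small}, on taking $C$
large, \emph{we may assume that $q^r$ exceeds any given absolute power of $k$}.

\begin{lemma}\label{unip}
For every unipotent element $u\in S$ we have $\theta_0(u)=k_0$.
\end{lemma}

\begin{proof}
The unipotent part $g_u$ of $g$ is $g^e$ for a fixed integer $e$. So
$\eta(g)=\theta_0(g_u)-k_0$ is a virtual character, and $|\eta|\le2k$. It is zero
as soon as its support has density less than $1/(4k^2)$. The elements which are
not semisimple have density $O(1/q)$, cf. \cite{GL}, and this settles the case of
bounded rank. So let $S$ be classical, with natural module of large dimension
$N$.

\medskip
\noindent{\bf Step 1:} \emph{The assertion holds if $\rk(u-1)\le N/10$.}
Write the natural module as $Y_0\oplus L$ in the linear case, and otherwise as
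$(Y_0\oplus Y_0')\perp L$ with $Y_0,Y_0'$ totally singular. We can do this so
that $u$ preserves $L$, is trivial on the other summands, and $\dim L\le N/3$. We
prove the assertion for all such $u$ by induction on $\dim L$.

If $u\ne1$, it fixes a nonzero vector $y\in L$, singular if there is a form. Put
$Y=Y_0+\langle y\rangle$, and let $R$ be the unipotent radical of the stabilizer
of $Y$. Then $u\in gR$, where $g$ is a unipotent element of a Levi subgroup which
commutes with its factor $M=\SL(Y)$ and admits a decomposition with a smaller
$L$. So it suffices to show that every constituent $\xi$ of $\theta_0$ on the
$p$-group $P=R\langle g\rangle$ is trivial on $R$.

The group $M$ permutes these constituents, of which there are at most $k^2$.
Since $\dim Y\ge N/3$, it has no proper subgroup of index at most $k^2$, so it
fixes $\xi$. Suppose $\xi$ is nontrivial on $R$. Consider the last term of the
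series $R\supset[R,P]\supset[[R,P],P]\supset\cdots$ on which $\xi$ is nontrivial.
It acts by a nontrivial linear character fixed by $M$. But the composition
factors of $M$ on $R$ come from $Y$, from $Y\otimes Y$, or from the hermitian
tensors in $Y\otimes\bar Y$, and none of them is trivial. This proves Step 1.

\medskip
\noindent{\bf Step 2:} \emph{The elements with $\rk(g_u-1)>N/10$ have density at
most $q^{-r/50}$.}
Let $s$ be semisimple, with centralizer $C_s$. By Steinberg's count of unipotent
elements, the elements with semisimple part conjugate to $s$ have density
$|C_s|_p^2/|C_s|$. Up to isogeny and a torus of rank one, $C_s$ is a product of
at most two symplectic or orthogonal groups and of groups $\GL_i(q^d)$ and
$\mathrm{GU}_i(q^d)$, with $O(q^d/d)$ of the latter for each $d\le N$. The order
formulas give
\[ |C_s|_p^2/|C_s|\le q^{-r}\exp O\Bigl(\sum_{d\le N}1/d\Bigr)=q^{-r}N^{O(1)}. \]
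A characteristic polynomial belongs to $O(1)$ semisimple classes.

The characteristic polynomials lie in a monoid $\mathcal M$ of monic polynomials:
all those over $\F_q$ in the linear case, the conjugate self-reciprocal ones in
the unitary case, and the self-reciprocal ones otherwise. It has
$O(q^{\kappa d})$ members of degree $d$, where $\kappa=1,1,\frac12$ respectively,
and $\kappa N\le r+1$. Write the characteristic polynomial of $g$ as $f_1f_2^2$
with $f_1$ squarefree. Then $f_1,f_2\in\mathcal M$ and
$\rk(g_u-1)\le N-\deg f_1=2\deg f_2$. There are $O(q^{r+1-N/40})$ such
polynomials with $\deg f_2>N/20$. So the density in question is at most
$N^{O(1)}q^{1-N/40}$, which proves Step 2.

\medskip
By the two steps, the support of $\eta$ has density less than $1/(4k^2)$.
\end{proof}

So far we have used only the bound $|\theta_0|\le k$. The next lemma goes back to
$G$, where the bound $k$ equals the degree of $\theta$.

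\begin{lemma}\label{lift}
An irreducible character of $S$ fixed by $\Aut(S)$ occurs fewer than $k_0$ times
in $V_0\oplus W_0$.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of $G$ on $\Ind_H^G\End(U)$, a representation of dimension
at most $k^2$. Then $N\subset H$, and $N$ acts on $U$ by scalars. Its image in
$\bar\Gamma$ is normal, so it is trivial or contains $\bar S$.

Suppose it is trivial. Then $\bar S$ is a quotient of a compact subgroup of
$\GL_{k^2}(\C)$. It is then a quotient of a finite one, since a compact Lie group
has a finite subgroup meeting all its components. By the theorem of Feit and Tits
\cite{FT}, either $S$ has a nontrivial representation of dimension at most $k^2$,
or $\bar S$ embeds in $\mathrm{Sp}_{2j}(\F_2)$ with $2^j\le k^2$. In both cases
$q^{cr}\le k^4$, a contradiction.

Let $g_1,\dots,g_t$ represent $G/H$. Conjugation by the $g_i$ defines a
homomorphism $N\to\bar\Gamma^t$, each of whose projections contains $\bar S$. Its
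kernel acts by a scalar on each block $g_i(U\otimes(V_0\oplus W_0))$, so it is
central in $N$. As $\bar\Gamma/\bar S$ is solvable, the last term of the derived
series of the image is a subdirect product in $\bar S^t$. Such a subgroup is a
product of diagonals, so it contains a copy of $\bar S$ mapping isomorphically
onto every factor. Lift this copy to a homomorphism $S\to N$. As $S$ is perfect,
the pullback of $\theta$ to $S$ is
\[ (\dim U)\sum_{i=1}^t\theta_0\circ\sigma_i,\qquad \sigma_i\in\Aut(S). \]
An invariant character occurring $\nu\ge1$ times in $V_0\oplus W_0$ has
multiplicity $\pm\nu k/k_0$ here. It is not the only constituent, because
$n_1\ne m_1$. By $(*)$, $\nu k/k_0<k$.
\end{proof}

We now recall the degree polynomials, cf. \cite[\S\S2.3, 2.6]{GM}. For a virtual
character $\chi$ of $S$, put
\[ \D_\chi(x)=\frac1{|\mathcal W|}\sum_{w\in\mathcal W}\
   \sum_{\lambda\in\mathrm{Irr}(T_w)}
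   \langle\chi,R_{T_w}(\lambda)\rangle\,\D_w(x). \]
Here $\mathcal W$ is the Weyl group, and $\D_w$ is the polynomial giving the
degree of the Deligne--Lusztig characters $R_{T_w}(\lambda)$. We use two standard
facts.

\begin{enumerate}
\item[(D1)] We have $\D_\chi(q)=\chi(1)$ and $\D_1=1$, and $\D_\chi$ is unchanged
by automorphisms of $S$. It depends only on the values of $\chi$ at unipotent
elements, since $\sum_\lambda R_{T_w}(\lambda)$ is supported there.
\item[(D2)] (Jordan decomposition.) If $\chi$ is irreducible, in the Lusztig
series of a semisimple element $s$ of the dual group, then
$\D_\chi=e^{-1}I_sf_\psi$ with $e\ge1$. Here $I_s$ is the quotient of the order
polynomials of the dual group and of $C^\circ(s)$, with powers of $x$ removed.
Its degree is the number of positive roots nontrivial on $s$. The polynomial
$f_\psi$ is the monic degree polynomial of a unipotent character of $C^\circ(s)$,
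and is $1$ or divisible by $x$. The product $I_sf_\psi$ divides the order
polynomial of $S$.
\end{enumerate}

Write $\D_{W_1}=f/e$ and $\D_{V_1}=g/e'$, with $f,g$ monic. They are not
constant, since $n_1,m_1>1$. By Lemma \ref{unip} and (D1), the numerical relation
in \eqref{num} becomes an identity of polynomials,
$\alpha\D_{W_1}-\beta\D_{V_1}=k_0$. So $f$ and $g$ have the same degree $d$, and
\begin{equation}\label{poly}
 f-g=\gamma,\qquad \alpha=ek_0/\gamma,\qquad \beta=e'k_0/\gamma
\end{equation}
for a constant $\gamma>0$.

\begin{lemma}\label{pairs}
Let $P,Q$ be monic real polynomials of degree $d\ge1$ whose nonzero roots lie on
the unit circle. Suppose that $P-Q$ is a nonzero constant and $P(0)\ne0$. Then
one of the following holds.
\begin{enumerate}
\item[(I)] $\{P,Q\}=\{x^d+1,\,x^d-1\}$.
\item[(II)] $\epsilon P=1+y+\dots+y^j$ and $\epsilon Q=y+\dots+y^j$, where
$\epsilon=\pm1$, $y=\pm x^a$ and $d=aj$.
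\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon=P(0)$, and let $\epsilon'x^a$ be the lowest term of $Q$. Then
$\epsilon,\epsilon'$ are signs, $x^dP(1/x)=\epsilon P$, and
$x^dQ(1/x)=\epsilon'x^{-a}Q$. So
\[ \epsilon P-\epsilon'x^{-a}Q=(P-Q)\,x^d. \]
If $a=0$, then $\epsilon'=-\epsilon$ and $P-Q=2\epsilon$, so $P+Q=2x^d$. If
$a>0$, then $P-Q=\epsilon$, and $Q=y(x^d-\epsilon)/(y-1)$ with
$y=\epsilon\epsilon'x^a$. As $Q$ is a polynomial, $a$ divides $d$ and
$\epsilon x^d=y^{d/a}$.
\end{proof}

\begin{prop}\label{plie}
If $\bar S$ is of Lie type and $n>k^C$, then the second alternative of
Proposition \ref{core} holds.
\end{prop}

\begin{proof}
Apply Lemma \ref{pairs} to $\{P,Q\}=\{f,g\}$. By (D2), $P=I_s$ for some $s\ne1$,
and $PQ$ divides the order polynomial.

The tables below give a lower bound $d_0$ for $\deg I_s$ when $s\ne1$, read off
from the proper root subsystems. They also describe the orders of the nonzero
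roots of the order polynomial. In the first table these orders are at most $h$.
For ${}^2A_r$ and ${}^2E_6$ we have replaced $x$ by $-x$, which preserves the
shapes (I) and (II) up to sign.
\[
\begin{array}{c|ccccccc}
 & A_r,{}^2A_r & B_r,{}^2D_r & C_r & D_r & E_6,{}^2E_6 & E_7 & E_8\\ \hline
d_0 & r & 2r-2 & 2r-1 & 2r-2 & 16 & 27 & 56\\
h & r+1 & 2r & 2r & 2r-2 & 12 & 18 & 30
\end{array}
\]
\[
\begin{array}{c|c|l}
 & d_0 & \text{orders}\\ \hline
G_2 & 3 & 1,2,3,6\\
{}^3D_4 & 6 & 1,2,3,6,12\\
F_4 & 8 & 1,2,3,4,6,8,12
\end{array}
\qquad
\begin{array}{c|c|l}
 & d_0 & \text{orders}\\ \hline
{}^2B_2 & 2 & 1,2,8\\
{}^2G_2 & 3 & 1,2,4,12\\
{}^2F_4 & 9 & 1,2,4,8,12,24
\end{array}
\]
There is one exception to these bounds. In type $C_r$ with $p$ odd, the subsystem
$D_r$ of the dual root system gives $I_s=x^r\pm1$. Note also that, for the root
system $F_4$, degree $8$ requires the subsystem $B_4$, hence an involution $s$,
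hence $p$ odd.

\medskip
\noindent{\bf Case (II).} Let $\xi$ be whichever of $V_1,W_1$ belongs to $Q$.
Here $\gamma=1$, so by \eqref{poly} we have $\alpha,\beta\ge k_0$. If $\xi$ is
fixed by $\Aut(S)$, it therefore occurs at least $k_0$ times, contrary to Lemma
\ref{lift}. We show that it is fixed.

If $j=1$, then $Q=x^d$, and $\xi$ is a unipotent character of $p$-power degree.
Apart from finitely many groups, the only nontrivial character of $p$-power
degree is the Steinberg character, cf. \cite{MZ}, and this is fixed.

Let $j\ge2$. Then $P\ne x^r\pm1$, so $d\ge d_0$. Moreover $P$ has a root of order
at least $a(j+1)=d+a$. If $j'$ is the odd one of $j$ and $j+1$, then $PQ$ has a
root $\zeta$ with $\zeta^{2a}$ of order $j'$.

In the first table we get $d_0+a\le d+a\le h$. This excludes $D_r$ and all types
$E$. In types $A_r,{}^2A_r$ it gives $d=d_0$. In types $B_r,C_r,{}^2D_r$ it gives
$a\le2$. For these three types $\zeta^2$ has order at most $r$, whereas $a=1$
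would give $j'\ge2r-1$. So $a=2$, $d=d_0$, and the type is $B_r$ or ${}^2D_r$.

In the second table all orders divide $24$. So $j\in\{2,3\}$ and $a$ divides $8$.
The order polynomial is divisible by $(y+1)(y^2+y+1)$, and also by $y^2+1$ if
$j=3$.
\begin{itemize}
\item For $y=\pm x$ and $y=x^2$, each type with the required roots has $d<d_0$.
\item For $y=-x^2$, only ${}^2G_2$ with $d=4$ remains.
\item For $y=\pm x^4$, we need $j=2$, and only $F_4$ with $d=8$ and $p$ odd
remains.
\item For $y=\pm x^8$, we would need a root of order divisible by $16$.
\end{itemize}

In every remaining case $Q/x^a$ has degree $d-a<d_0$. By (D2), $\xi$ is then
unipotent. By a theorem of Lusztig, cf. \cite[Theorem 2.5]{Ma}, all unipotent
characters are fixed by $\Aut(S)$, except in the untwisted types $D_r$, $C_2$
with $p=2$, $G_2$ with $p=3$, and $F_4$ with $p=2$. None of these has remained.
So case (II) does not occur.

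\medskip
\noindent{\bf Case (I).} Now $x^{2d}-1$ divides the order polynomial, and both
$f$ and $g$ are of the form $I_s$. The tables leave $G_2$ with $d=3$, the
exception in type $C_r$, and $A_1$.

For $G_2$, the centralizers would be $\SL_3(q)$ and $\SU_3(q)$. Both would need a
nontrivial centre, so $3$ would divide both $q-1$ and $q+1$. For $C_r$, the
representations $V_1,W_1$ would have dimensions $(q^r\mp1)/2$, so they would be
odd and even Weil representations, cf. \cite{TZ}. These have different central
characters, which is not allowed.

So $S=\SL_2(\F_q)$ and $\gamma=2$. Here $e,e'\in\{1,2\}$, and they are not both
$2$, again because of central characters. By \eqref{poly}, $k_0/2$ equals
$\alpha$ or $\beta$, and so is an integer. Finally
$n_0=\beta n_1=\frac{k_0}2(q-1)$.
\end{proof}

\section{Connected groups}\label{conn}

Here the Casimir operator takes the place of the class sums of Lemma \ref{int}.

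\begin{prop}\label{pconn}
If $S$ is connected of rank $r\ge2$, then $n\le k^{O(1)}$.
\end{prop}

\begin{proof}
On a maximal torus of $S$, the function $\theta_0$ is not constant, so it
involves a whole Weyl orbit of nonzero weights. By $(*)$, $r\le k^2$.

The group $S$ is a factor of the simply connected cover of the derived group of
$G^\circ$. Let $E$ be the product of its conjugates under $G$. The Cartan
component of a constituent of $U$ with $V_1$ has dimension at least $n_1>k$. So
by Lemma \ref{dich}, $V$ and $W$ have no common constituent on $E$.

Give the short roots of $E$ squared length $2$. The Casimir operator of $E$ is
invariant under $G$, so it acts on $V$ and $W$ by scalars $c_V$ and $c_W$. Apply
$V\preceq W$ to a topological generator of a maximal torus: the weights of $W$
are those of $V$ together with a multiset $\Theta$ of $k$ further weights. In
particular, a highest weight $\mu$ of $V|_E$ lies strictly below a highest weight
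$\lambda$ of $W|_E$. Hence
$c_W-c_V=(\lambda-\mu,\lambda+\mu+2\rho)\ge2$. Taking traces of the Casimir
operator,
\[ n\le mc_W-nc_V=\frac{\dim S}{r}\sum_{\nu\in\Theta}|\nu|^2. \]
Let $M$ be the largest coefficient of the highest weight of $W_1$ with respect to
the fundamental weights. A weight of $W$ is conjugate under $G$ to the sum of a
weight of $U$ and a weight of $W_0$. The coefficients of any highest weight of
$U$ add up to at most $\dim U\le k$. So $|\nu|\le r^{O(1)}(k+M)$, and
\begin{equation}\label{cas}
 n\le k^{O(1)}M^2.
\end{equation}
It remains to show that $M\le k^{O(1)}$.

If $S\ne\SU(3)$, each simple coroot occurs in positive coroots of heights $1$,
$2$ and $3$. Weyl's dimension formula gives $M^3/6\le m_1\le2n$, and we conclude
by \eqref{cas}.

Let $S=\SU(3)$, and write highest weights as triples with sum zero. The
constituents of $W_0$ are among some $\lambda$ and its dual, and those of $V_0$
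are among some $\mu$ and its dual. We may assume that $\lambda$ occurs, that
$M=\lambda_1-\lambda_2\ge\lambda_2-\lambda_3=:M'$, and that
$\mu_1-\mu_2\ge\mu_2-\mu_3=:M''$. By the dimension formula and \eqref{cas},
\[ M',M''\le(2n)^{1/3}\le k^{O(1)}M^{2/3}. \]
The restriction of $\lambda$ to $\mathrm U(2)$ is multiplicity free. Its
constituents are indexed by the points $(x,y)$ of the rectangle
$[\lambda_2,\lambda_1]\times[\lambda_3,\lambda_2]$ with
$x\equiv y\equiv\lambda_1$ modulo $1$. This rectangle has $M+1$ columns. The
rectangles of the two duals have $M'+1$ and $M''+1$ columns, and by $(*)$ the
constituents of $\theta_0$ meet at most $k^2$ columns.

If $M>M'+M''+k^2+1$, some column of the rectangle of $\lambda$ avoids all of
these. In that column the contributions of $\lambda$ and $\mu$ must cancel. So
$[\lambda_3,\lambda_2]=[\mu_3,\mu_2]$ and $\lambda=\mu$, contradicting
$n_1\ne m_1$. Hence $M\le k^{O(1)}M^{2/3}$, as required.
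\end{proof}

This completes the proof of Proposition \ref{core}, and with it the proofs of the
three theorems. In view of Remark \ref{sharp}, we close with the following
question.

\begin{question}
Does Theorem \ref{main} hold under the hypothesis $n>ck^2$, for an absolute
constant $c$?
\end{question}

\end{document}
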